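\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\title[Unique continuation along a sequence of radii]
{Sharp unique continuation for Schr\"odinger equations from decay along a sequence of radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper deals with uniqueness from two times for the linear equation
\begin{equation}\label{1.1}
i\p_tu+\Delta u=Vu,\qquad (x,t)\in\rr^n\times[0,1],
\end{equation}
where $V$ is bounded and complex valued, and for the nonlinear equation
\begin{equation}\label{1.2}
i\p_tu+\Delta u+F(u,\bar u)=0,\qquad (x,t)\in\rr^n\times[0,1].
\end{equation}
We ask how small the mass of a nonzero solution can be beyond \emph{one} large radius at the times $0$ and $1$, when nothing is known about its decay farther out. We find the exact exponential rate.

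Kenig, Ponce and Vega \cite{KPV1} and Ionescu and Kenig \cite{IK} proved uniqueness for solutions that vanish at two times outside a cone or in a half-space. Escauriaza, Kenig, Ponce and Vega \cite{EKPV1} replaced vanishing by decay. They showed that an $H^2$ solution of \eqref{1.1} is zero if $u(0),u(1)\in H^1(e^{a|x|^\alpha}dx)$ with $a>0$ and $\alpha>2$, provided that $\nabla_xV\in L^1_tL^\infty_x$ and
\begin{equation}\label{1.3}
\lim_{r\to\infty}\|V\|_{L^1_tL^\infty_x\{|x|>r\}}=0.
\end{equation}
In \cite{EKPV2,EKPV3} they reached the threshold of Hardy's uncertainty principle: for bounded $V$ satisfying \eqref{1.3},
\begin{equation}\label{1.4}
e^{a|x|^2}u(0),\ e^{b|x|^2}u(1)\in L^2,\quad a,b>0,\quad ab>1/16
\quad\Longrightarrow\quad u\equiv0.
\end{equation}
This fails when $ab=1/16$, even for real compactly supported potentials, as Fu and Sun \cite{FS} have recently shown. Results of Morgan and Paley--Wiener type, and results in half-spaces, can be found in \cite{EKPV4,KPV2,EKPV5}. All these theorems assume fast decay at every large radius.

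For $V=0$ a single pair of radii suffices. From the uncertainty principle of Nazarov \cite{Na} and Jaming \cite{Ja}, Wang, Wang and Zhang \cite{WWZ} deduced that
\begin{equation}\label{1.5}
\|u(0)\|_2\le C_ne^{C_nRS}\big(\|u(0)\|_{L^2(|x|>R)}+\|u(1)\|_{L^2(|x|>S)}\big),
\end{equation}
and they proposed extending this to equations with potentials. Two-time inequalities for some potentials and nonlinearities were later obtained in \cite{HS,WLH}. As far as we know, the optimal growth of the constant in $R$ and $S$ had not been determined for time-dependent potentials.

Throughout, solutions of \eqref{1.1} belong to $C([0,1]:L^2(\rr^n))$, and $\epsilon_0>0$ is an absolute constant fixed in Section 3. In place of \eqref{1.3} we assume only that
\begin{equation}\label{1.6}
V\in L^\infty(\rr^n\times[0,1]),\qquad
\lim_{r\to\infty}\|V\|_{L^1_tL^\infty_x\{x_1>r\}}<\epsilon_0 .
\end{equation}
We write
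\[
\delta(R,S)=\|u(0)\|_{L^2(x_1>R)}+\|u(1)\|_{L^2(x_1>S)}.
\]

\begin{theorem}\label{T1}
Let $u$ solve \eqref{1.1}, with $V$ as in \eqref{1.6}. Suppose that for some $M\in\rr$ and some sequences $R_k,S_k\to+\infty$,
\begin{equation}\label{1.7}
\delta(R_k,S_k)=O\big(e^{-\frac\pi2(R_k-M)(S_k-M)}\big).
\end{equation}
Then $u\equiv0$.
\end{theorem}

The quantitative counterpart extends \eqref{1.5} to potentials.

\begin{theorem}\label{T2}
Suppose that $\|V\|_\infty\le L$ and $\|V\|_{L^1_tL^\infty_x\{|x_1|>r_0\}}\le\epsilon_0$ for some $r_0>0$. There is $C=C(L,r_0)$ such that, for all solutions of \eqref{1.1} and all $R,S>0$,
\begin{equation}\label{1.8}
\|u(0)\|_2\le Ce^{\frac\pi2RS}\big(\|u(0)\|_{L^2(|x_1|>R)}+\|u(1)\|_{L^2(|x_1|>S)}\big).
\end{equation}
\end{theorem}

In both theorems $\pi/2$ is optimal, and in \eqref{1.7} the constant $M$ cannot be replaced by any function of the radius that tends to infinity. This remains so if the solution is observed outside balls and the potential is real, smooth and compactly supported.

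\begin{theorem}\label{T3}
Let $n\ge1$, and let $\omega(R)\to+\infty$ as $R\to\infty$. There are a real $V\in C_0^\infty(\rr^n\times[0,1])$, a nonzero solution $u\in C^\infty([0,1]:\mathcal S(\rr^n))$ of \eqref{1.1} and a sequence $R_k\to\infty$ such that
\[
\|u(0)\|_{L^2(|x|>R_k)}+\|u(1)\|_{L^2(|x|>R_k)}\le e^{-\frac\pi2R_k^2+\omega(R_k)R_k}.
\]
\end{theorem}

If each radius is widened to an interval with a fixed ratio of endpoints, every rate above Hardy's threshold gives uniqueness.

\begin{theorem}\label{T4}
Given $a,b>0$ with $ab>1/16$, there is $\Lambda=\Lambda(a,b)>1$ with the following property. Let $u$ solve \eqref{1.1}, with $V$ as in \eqref{1.6}. Suppose that for some $C$ and some sequence $R_k\to\infty$,
\[
\|u(0)\|_{L^2(x_1>r)}\le Ce^{-ar^2},\qquad \|u(1)\|_{L^2(x_1>r)}\le Ce^{-br^2}
\]
whenever $r\in\bigcup_k[R_k/\Lambda,\Lambda R_k]$. Then $u\equiv0$.
\end{theorem}

These results carry over to \eqref{1.2}.

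\begin{theorem}\label{T5}
Let $u_1,u_2\in C([0,1]:H^s(\rr^n))$, $s>n/2$, solve \eqref{1.2}, where $F$ is $C^1$ and vanishes at the origin together with its first derivatives. Then $u=u_1-u_2$ satisfies \eqref{1.8}, with $C$ independent of $R$ and $S$. If $u$ satisfies the decay hypothesis of Theorem \ref{T1} or of Theorem \ref{T4}, then $u_1\equiv u_2$.
\end{theorem}

\underline{Remarks}

a) Theorems \ref{T1} and \ref{T5} contain the two main theorems of \cite{EKPV1}, and Theorem \ref{T4} contains \eqref{1.4}. The sequences may be arbitrarily sparse, so our decay hypotheses do not even imply that the data have a finite logarithmic moment.

b) For $V=0$ and $n=1$, the asymptotics of Fuchs \cite{Fu} for the first prolate spheroidal eigenvalue show that the best constant in \eqref{1.8} grows like $e^{RS/2}$, up to a power of $RS$. A compactly supported potential can therefore multiply the exponent by $\pi$, and by no more. Theorem \ref{T1}, which is one-sided, is already optimal for $V=0$; see Lemma \ref{L5.2}.

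c) We do not treat the non-decaying time-independent potentials also covered by \cite{EKPV3}, nor do we determine the best $\Lambda$. The factor $C$ in \eqref{1.8} comes from a compactness argument.

d) Since the data may decay arbitrarily slowly, we have to use bounded weights, and these cannot be convex. Our weight increases across an ellipse in the $(x_1,t)$-plane that touches $t=0$ at $x_1=R$ and $t=1$ at $x_1=S$. A change of variables turns the ellipse into the barrier $|y|<\ell$ of an inverted harmonic oscillator, with tunnelling exponent
\[
\int_{-\ell}^\ell\sqrt{\ell^2-y^2}\,dy=\frac\pi2\ell^2 .
\]
The ellipse reaches $x_1=0$ exactly when $\ell^2=RS$. This explains the constant.

e) Several tools are borrowed. Absorbing the far part of $V$ in an $L^1_tL^2_x\to L^\infty_tL^2_x$ estimate is an idea of \cite{KPV1}. The change of variables is a form of the classical lens transform. Lemma \ref{L2.3} uses Agmon's identity \cite{Ag} and an energy functional of the kind used for resolvent estimates in \cite{CV,Da}. Real potentials are obtained from the continuity equation, as in \cite{FS}. Section 6 uses the Gaussian weights of \cite{EKPV3} and a Carleman estimate of Isakov's type \cite{Is}.

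Section 2 contains the main Carleman estimate, and Section 3 converts it into a bound for solutions at intermediate times. Theorems \ref{T1} and \ref{T2} are proved in Section 4, Theorem \ref{T3} in Section 5, and Theorems \ref{T4} and \ref{T5} in Section 6.

\section{weighted estimates across a barrier}

In this section $c$ denotes absolute constants. Fix $\ell\ge1$ and put
\[
\mu=\ell^{1/3},\qquad I=[-\ell,\ell],\qquad P=i\p_\tau+\p_y^2+y^2-\ell^2 .
\]
Let $\hat v(y,\sigma)$ be the unitary Fourier transform of $v(y,\tau)$ in $\tau$. The equation $Pv=F$ becomes
\[
\hat v''-Q\hat v=\hat F,\qquad Q=\ell^2-y^2+\sigma,
\]
where primes denote derivatives in $y$. It also implies
\begin{equation}\label{2.1}
\p_\tau|v|^2+2\p_y\im(\bar v\,\p_yv)=2\im(\bar vF).
\end{equation}
For a function $z(y)$ we set
\[
\kappa=(\mu^2+|\sigma|)^{1/2},\qquad E[z]=\kappa|z|^2+\kappa^{-1}|z'|^2 .
\]
Multiplication by the indicator function of a half-line is bounded on $H^{1/4}(\rr)$; see \cite{St}. After rescaling $\tau$ by $\mu^2$, the duality between $H^{1/4}$ and $H^{-1/4}$ gives the flux bound
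\begin{equation}\label{2.2}
\sup_{\tau_0}\Big|\int_{-\infty}^{\tau_0}(\bar v\,\p_yv)(y,\tau)\,d\tau\Big|\le c\int_\rr E[\hat v](y)\,d\sigma .
\end{equation}

We begin with the region $y\ge\ell$.

\begin{lemma}\label{L2.1}
There is a continuous function $\lambda(\sigma)$, defined for $\sigma>13\mu^2$, such that $0\le\lambda\le\kappa$ and the following holds. Let $z''=Qz$ on $[\ell,\infty)$. If $\sigma>13\mu^2$, assume also that $z'(\ell)=-\lambda z(\ell)$. Then
\begin{equation}\label{2.3}
y|z(y)|^2+y^{-1}|z'(y)|^2\le cE[z](\ell)
\end{equation}
for all $y$ larger than a locally bounded function of $\sigma$.
\end{lemma}

\begin{proof}
Suppose first that $\sigma\le13\mu^2$. Put $q=-Q$, and let $y_1$ be the smallest $y\ge\ell$ with $q(y)\ge\mu^2$. If $y_1>\ell$, then $\kappa\simeq\mu$, $y_1-\ell\le7/\mu$, and $|q|\le13\mu^2$ on $[\ell,y_1]$. So in all cases
\[
E[z](y_1)\le cE[z](\ell),\qquad q(y_1)\simeq\kappa^2,\qquad y_1\le8\ell .
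\]
For $y\ge y_1$ let $\zeta=q^{1/4}z$ and $d\theta=q^{1/2}dy$. Then
\[
\zeta_{\theta\theta}+\zeta=-q^{-3/4}(q^{-1/4})''\zeta .
\]
Since $q\ge\mu^2+y^2-y_1^2$ and $\ell=\mu^3$, we have $q'q^{-3/2}\le c$ and
\[
\int q^{-3/4}|(q^{-1/4})''|\,d\theta\le c\int_{y_1}^\infty(q^{-3/2}+y^2q^{-5/2})\,dy\le c .
\]
The first bound shows that $|\zeta|^2+|\zeta_\theta|^2\simeq q^{1/2}|z|^2+q^{-1/2}|z'|^2$. By the second bound and Gronwall's lemma, this quantity stays below $cE[z](\ell)$. Now \eqref{2.3} follows as soon as $q\simeq y^2$.

If $\sigma>13\mu^2$, let $b=(\ell^2+\sigma)^{1/2}$, and consider the solution with $z(b)=1$, $z'(b)=0$. On $[\ell,b]$ we have $0\le Q\le\sigma$. Hence $z\ge1$ and $z'\le0$ there, and
\[
z'(\ell)^2=-\int_\ell^b2Qzz'\,dy\le\sigma z(\ell)^2 .
\]
Define $\lambda=-z'(\ell)/z(\ell)$. The first case, with $(b,0)$ in place of $(\ell,\sigma)$, bounds the left side of \eqref{2.3} by $cb^{1/3}$. Finally, $b^{1/3}\le c\kappa\le cE[z](\ell)$.
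\end{proof}

Define the boundary quantities
\[
B_\pm[z]=\begin{cases}
E[z](\pm\ell),&\sigma\le13\mu^2,\\
\kappa^{-1}|z'(\pm\ell)\pm\lambda z(\pm\ell)|^2,&\sigma>13\mu^2.
\end{cases}
\]

\begin{lemma}\label{L2.2}
If $v\in C_0^\infty(\rr^2)$ and $F=Pv$, then
\[
\int_\rr B_\pm[\hat v]\,d\sigma\le c\,\|F\|^2_{L^1_\tau L^2_y\{\pm y>\ell\}} .
\]
\end{lemma}

\begin{proof}
By reflection it suffices to consider $B=B_+[\hat v]$. Fix $K>0$. For $|\sigma|>K$ let $z_\sigma=0$. For $|\sigma|\le K$ let $z_\sigma$ solve $z''=Qz$ with the following data at $y=\ell$:
\[
\begin{array}{lll}
z=\kappa^{-1}\hat v',&z'=-\kappa\hat v,&\text{if }\sigma\le13\mu^2,\\[2pt]
z=\kappa^{-1}(\hat v'+\lambda\hat v),&z'=-\lambda z,&\text{if }\sigma>13\mu^2.
\end{array}
\]
Then $E[z_\sigma](\ell)\le2B$, and for $|\sigma|\le K$,
\begin{equation}\label{2.4}
B=(\hat v'\bar z_\sigma-\hat v\bar z_\sigma')(\ell)=-\int_\ell^\infty\hat F\bar z_\sigma\,dy .
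\end{equation}
Define $Z$ by $\hat Z(y,\sigma)=z_\sigma(y)$, so that $PZ=0$. By the Riemann--Lebesgue lemma, $\|Z(\tau)\|_{L^2(\ell,Y)}\to0$ as $\tau\to-\infty$ for each $Y$.

Integrate \eqref{2.1} for $Z$ over $(\ell,Y)\times(-\infty,\tau)$. At $y=\ell$ use \eqref{2.2}, and at $y=Y$ use Plancherel's theorem and \eqref{2.3}. For all large $Y$ we obtain
\[
\|Z(\tau)\|^2_{L^2(\ell,Y)}\le\int\big(cE[z_\sigma](\ell)+Y|z_\sigma(Y)|^2+Y^{-1}|z_\sigma'(Y)|^2\big)d\sigma
\le c\int_{-K}^KB\,d\sigma .
\]
Let $Y\to\infty$. By \eqref{2.4} and Plancherel's theorem,
\[
\int_{-K}^KB\,d\sigma\le c\,\|F\|_{L^1_\tau L^2_y\{y>\ell\}}\Big(\int_{-K}^KB\,d\sigma\Big)^{1/2}.
\]
It remains to let $K\to\infty$.
\end{proof}

We turn to the barrier. For $y\in I$ define
\begin{gather*}
\Phi(y)=\int_{-\ell}^y\sqrt{\ell^2-s^2}\,ds,\qquad
\rho(y)=\big(\ell^2-y^2+2\mu^2+y/\mu\big)^{1/2},\\
\varphi(y)=\int_{-\ell}^y\rho,\qquad
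\Theta(y)=\mu^2\int_{-\ell}^y\frac1\rho,\qquad
w=\frac{e^{\varphi}}{(\mu\rho)^{1/2}} .
\end{gather*}
The graph of $\rho$ is an arc of a circle with center $(1/(2\mu),0)$ and squared radius $\ell^2+2\mu^2+1/(4\mu^2)$. Also, $\mu^2\le\rho^2-(\ell^2-y^2)\le3\mu^2$ and $\rho(-\ell)=\mu$. Therefore
\begin{equation}\label{2.5}
\begin{gathered}
|\rho'|\le\frac{2\ell}\rho\le2\mu^2,\qquad -\rho''\ge\frac{\ell^2}{\rho^3},\qquad\int_I\frac1\rho\le\pi,\\
\mu\le\rho\le\mu(1+2\Theta),\qquad \varphi\ge\Phi+\frac\Theta2,\qquad\varphi(\ell)\le\frac\pi2\ell^2+4\ell^{2/3}.
\end{gathered}
\end{equation}

\begin{lemma}\label{L2.3}
Let $\sigma\in\rr$, $z\in C^2(I)$, $G=z''-Qz$, and
\[
D^2=B_-[z]+e^{2\varphi(\ell)}B_+[z]+\|wG\|_{L^2(I)}^2 .
\]
Then
\begin{gather}
\mu^{4/3}\|wz\|^2_{L^2(I)}+e^{2\varphi(\ell)}E[z](\ell)\le cD^2,\label{2.6}\\
e^{2\Phi(y)}E[z](y)\le cD^2,\qquad y\in I.\label{2.7}
\end{gather}
\end{lemma}

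\begin{proof}
We first prove \eqref{2.6}, together with
\begin{equation}\label{2.8}
\kappa e^{2\varphi}|z|^2\le c(1+\Theta)D^2\quad\text{on }I.
\end{equation}

\emph{Case 1: $\sigma\le13\mu^2$.} The second term in \eqref{2.6} is at most $D^2$ by definition. The function $f=e^\varphi z$ solves
\[
f''-2\rho f'+(p-\sigma)f=e^\varphi G,\qquad p=2\mu^2+y/\mu-\rho' .
\]
By \eqref{2.5}, $-\mu^2\le p\le5\mu^2$ and $\rho p'\ge\rho/\mu+\mu^6/\rho^2\ge\mu^{4/3}$. Put $J=|f'|^2+(p-\sigma)|f|^2$. Then
\[
J'=4\rho|f'|^2+p'|f|^2+2\re(e^\varphi G\bar f')\ge3\rho|f'|^2+p'|f|^2-\mu|wG|^2 .
\]
Since $\rho(\pm\ell)\le2\mu$, we have $|J(\pm\ell)|\le c\kappa D^2$. Hence
\begin{equation}\label{2.9}
\sup_IJ\le c\kappa D^2,\qquad\int_I(\rho|f'|^2+p'|f|^2)\,dy\le c\kappa D^2 .
\end{equation}

If $|\sigma|\le13\mu^2$, then $\kappa\simeq\mu$, and \eqref{2.6} and \eqref{2.8} follow from \eqref{2.9} and
\[
\mu^{4/3}\|wz\|_2^2\le\frac1\mu\int_Ip'|f|^2,\qquad
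|f(y)|^2\le2|f(-\ell)|^2+\frac{2\Theta(y)}{\mu^2}\int_I\rho|f'|^2 .
\]
If $\sigma<-13\mu^2$, then $p-\sigma\ge\kappa^2/2$. The first bound in \eqref{2.9} gives $\kappa|f|^2\le cD^2$, and then $\|wz\|_2^2\le c\mu^{-2}D^2$ by \eqref{2.5}.

\emph{Case 2: $\sigma>13\mu^2$.} Put $W=\mu w$ and $f=Wz$. We have
\[
(W'/W)^2=\big(\rho-\rho'/(2\rho)\big)^2\le\ell^2-y^2+6\mu^2\le Q-\kappa^2/2 .
\]
Multiplying $z''-Qz=G$ by $W^2\bar z$ and integrating by parts, we get
\[
X:=\int_I\Big(|f'|^2+\frac{\kappa^2}2|f|^2\Big)dy\le\big[W^2\re(z'\bar z)\big]_{-\ell}^\ell+\mu D\|f\|_2 .
\]
As $\lambda\ge0$, at $y=\pm\ell$ we have $\pm\re(z'\bar z)\le(\kappa B_\pm[z])^{1/2}|z|$. Moreover $W(\pm\ell)\simeq e^{\varphi(\pm\ell)}$ and $\kappa\sup_I|f|^2\le cX$. Thus $X\le cDX^{1/2}$, and so
\[
\|wz\|_2^2\le c\mu^{-4}D^2,\qquad\kappa e^{2\varphi}|z|^2\le c(\rho/\mu)D^2 .
\]
This gives \eqref{2.8}. It also gives \eqref{2.6}, because $\rho(\ell)\le2\mu$ and $E[z](\ell)\le2B_+[z]+3\kappa|z(\ell)|^2$.

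To prove \eqref{2.7}, take an interval $I_y\subset I$ that contains $y$ and has length $h=(\kappa+\rho(y))^{-1}$. On $I_y$ we have $\rho\le2\rho(y)$ and $|Q|\le4h^{-2}$, while $\varphi$ and $\Theta$ vary by at most $2$. Hence
\[
|z'(y)|\le\frac2h\sup_{I_y}|z|+\int_{I_y}|z''|\le\frac ch\sup_{I_y}|z|+h^{1/2}\|G\|_{L^2(I_y)} .
\]
Here $h^{-1}\le c\kappa(1+\Theta(y))$ and $he^{2\varphi(y)}\|G\|^2_{L^2(I_y)}\le c\mu D^2$. With \eqref{2.8} this yields $e^{2\varphi}E[z]\le c(1+\Theta)^3D^2$. Since $e^{2\Phi}\le e^{2\varphi-\Theta}$, we obtain \eqref{2.7}.
\end{proof}

\begin{theorem}\label{T2.1}
Let $v\in C_0^\infty(\rr^2)$, $F=Pv$, and
\[
N(F)=\|F\|_{L^1_\tau L^2_y\{y<-\ell\}}+\|wF\|_{L^2(I\times\rr)}+e^{\varphi(\ell)}\|F\|_{L^1_\tau L^2_y\{y>\ell\}} .
\]
There is an absolute constant $c_*$ such that, for all $\tau\in\rr$ and $y\in I$,
\begin{gather}
\mu^{2/3}\|wv\|_{L^2(I\times\rr)}\le c_*N(F),\qquad
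e^{\varphi(\ell)}\|v(\tau)\|_{L^2(\ell,\infty)}\le c_*N(F),\label{2.10}\\
\|v(\tau)\|_{L^2(y,\infty)}\le c_*e^{-\Phi(y)}N(F)+2\int_{-\infty}^\tau\|F(\tau')\|_{L^2(y,\infty)}\,d\tau' .\label{2.11}
\end{gather}
\end{theorem}

\begin{proof}
Apply Lemma \ref{L2.3} to $\hat v(\cdot,\sigma)$. By Lemma \ref{L2.2}, $\int D^2d\sigma\le cN(F)^2$, and the first inequality follows. Next, integrate \eqref{2.1} over $(y,\infty)\times(-\infty,\tau')$, use \eqref{2.2}, and take the supremum over $\tau'\le\tau$. This gives
\[
\|v(\tau)\|_{L^2(y,\infty)}\le c\Big(\int E[\hat v](y)\,d\sigma\Big)^{1/2}+2\int_{-\infty}^\tau\|F(\tau')\|_{L^2(y,\infty)}\,d\tau' .
\]
The other two inequalities now follow from \eqref{2.6} and \eqref{2.7}, respectively.
\end{proof}

\section{decay estimates at intermediate times}

We fix $\epsilon_0=1/(4c_*)$. If $\|V\|_\infty\le L$, Duhamel's formula gives $\|u(t)\|_2\le e^L\|u(t')\|_2$ for all $t,t'\in[0,1]$. In particular, a solution that vanishes at one time is zero.

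Write $x=(x_1,x')$. We regard $\tilde u=e^{-it\Delta_{x'}}u$ as a function of $(x_1,t)$ with values in $\mathcal H=L^2(\rr^{n-1})$, where $\mathcal H=\mathbb C$ if $n=1$. Denoting the norm of $\mathcal H$ by $|\cdot|$, we have
\begin{equation}\label{3.1}
|\tilde u|=\|u(x_1,\cdot,t)\|_2,\qquad
|(i\p_t+\p_{x_1}^2)\tilde u|\le\|V(x_1,\cdot,t)\|_\infty|\tilde u| .
\end{equation}
Given $R,S\ge0$, put
\[
\gamma(t)=(1-t)R+tS,\qquad r(t)=2\sqrt{t(1-t)} .
\]

\begin{theorem}\label{T3.1}
Suppose that $\|V\|_\infty\le L$ and $\|V\|_{L^1_tL^\infty_x\{x_1>r_0\}}\le\epsilon_0$, where $r_0>0$. There are $\ell_0$ and $C$, depending only on $L$ and $r_0$, with the following property. If $\ell\ge\ell_0$ and $\max(R,S)\ge\ell_0$, then every solution of \eqref{1.1} satisfies
\begin{equation}\label{3.2}
\|u(t)\|_{L^2(x_1>\gamma(t)+r(t)y)}\le Ce^{-\Phi(y)}\Big(\|u(0)\|_2+e^{\frac\pi2\ell^2+4\ell^{2/3}}\delta(R,S)\Big)
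\end{equation}
for $0\le t\le1$ and $|y|\le\ell$.
\end{theorem}

\begin{proof}
For $0<t<1$ introduce
\[
y=\frac{x_1-\gamma}r,\qquad\tau=\frac14\log\frac t{1-t},\qquad
\psi=\frac{\dot\gamma x_1}2-\frac{\dot\gamma^2t}4+\frac{r\dot ry^2}4+\ell^2\tau,
\]
and write $\tilde u=r^{-1/2}e^{i\psi}v(y,\tau)$. This substitution preserves spatial $L^2$ norms. Since $dt=r^2d\tau$ and $r^3\ddot r=-4$, differentiation gives
\begin{equation}\label{3.3}
(i\p_t+\p_{x_1}^2)\tilde u=r^{-5/2}e^{i\psi}Pv .
\end{equation}

Theorem \ref{T2.1} extends to all functions in $C(\rr:L^2_y)$ that have compact support in $\tau$ and whose image under $P$ is in $L^2$. Indeed, by \eqref{3.3} one may mollify and then truncate in the variables $(x_1,t)$, where the operator has constant coefficients, and all the weights are bounded. The theorem also extends to $\mathcal H$-valued functions with the same $c_*$: apply it to the components in an orthonormal basis, take $\ell^2$ norms, and use Minkowski's inequality.

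Let $\chi\in C_0^\infty(\rr)$ equal $1$ near $0$ and be monotone on each half-line. Put $\chi_j=\chi(\tau/j)$,
\[
F_j=P(\chi_jv)=\chi_jPv+i(\p_\tau\chi_j)v,
\]
$A=\sup_t\|u(t)\|_2$ and $\delta=\delta(R,S)$. For each fixed $y$, the limits of $\|v(\tau)\|_{L^2(y,\infty)}$ as $\tau\to\mp\infty$ are the two terms of $\delta$. Also $\|\p_\tau\chi_j\|_2\to0$. Hence
\[
\limsup_jN\big((\p_\tau\chi_j)v\big)\le2A+e^{\varphi(\ell)}\delta .
\]

The set where $\gamma(t)<r_0$ has measure at most $r_0/\max(R,S)$. So for large $\ell_0$,
\[
\int_0^1\|V(t)\|_{L^\infty(x_1>\gamma(t))}\,dt\le2\epsilon_0,\qquad c_*L\mu^{-2/3}\le\frac14 .
\]
From \eqref{3.1}, \eqref{3.3}, $r\le1$ and \eqref{2.10} we get
\begin{align*}
N(\chi_jPv)&\le LA+L\|w\chi_jv\|_{L^2(I\times\rr)}+2\epsilon_0e^{\varphi(\ell)}\sup_\tau\|\chi_jv\|_{L^2(\ell,\infty)}\\
&\le LA+\tfrac34N(F_j).
\end{align*}
As $N(F_j)$ is finite, it follows that
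\[
\limsup_jN(F_j)\le N_0:=4(L+2)A+4e^{\varphi(\ell)}\delta .
\]
Letting $j\to\infty$ in \eqref{2.11}, we find
\[
\|v(\tau)\|_{L^2(y,\infty)}\le c_*e^{-\Phi(y)}N_0+2\delta+2L\int_{-\infty}^\tau\|v(\tau')\|_{L^2(y,\infty)}\,r^2d\tau' .
\]
Since $\int r^2d\tau=1$ and $\Phi\le\pi\ell^2/2$, Gronwall's lemma and \eqref{2.5} give \eqref{3.2}.
\end{proof}

\section{proof of theorems \ref{T1} and \ref{T2}}

Given a large number $m$, in this section we choose $\ell$ and $h$ so that
\begin{equation}\label{4.1}
\tfrac\pi2\ell^2+4\ell^{2/3}=\tfrac\pi2m^2,\qquad h=(2\ell)^{-1/3}.
\end{equation}
Then $0\le m-\ell\le2h$. Note that \eqref{1.6} is preserved by the time reversal $\bar u(x,1-t)$, and by the rescaling $u(\sqrt Tx,t_0+Tt)$ of a subinterval $[t_0,t_0+T]$.

\begin{proof}[Proof of Theorem \ref{T1}]
We start with a claim. Suppose that \eqref{1.7} holds for some $M$ and some $R_k,S_k>\max(M,0)$, and that
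\[
m_k^2:=(R_k-M)(S_k-M)\to\infty,\qquad t_k:=\frac{R_k-M}{R_k+S_k-2M}\to t_* .
\]
One of the two sequences may be bounded here. We claim that $u(t_*)=0$ for $x_1>M$.

Indeed, $\gamma(t_k)=M+r(t_k)m_k$. Fix $\eta>0$, and apply \eqref{3.2} at time $t_k$, with $m=m_k$ in \eqref{4.1} and $y=-\ell+\eta$. For large $k$,
\[
\|u(t_k)\|_{L^2(x_1>M+2\eta)}\le Ce^{-\Phi(-\ell+\eta)}\le C\exp\big(-\tfrac23\ell^{1/2}\eta^{3/2}\big).
\]
The right side tends to zero, and the claim follows by continuity in $t$.

Now assume the hypotheses of the theorem. After passing to a subsequence, and reversing time if necessary, we may suppose that $t_k\to t_*\le1/2$. By the claim, $u(t_*)$ vanishes for $x_1>M$. Rescale $[t_*,1]$ to $[0,1]$. Since $R_k\to\infty$, the new solution satisfies
\[
u(0)=0\ \text{ for }x_1>R',\qquad
\|u(1)\|_{L^2(x_1>S_k')}=O(e^{-KS_k'})\ \text{ for every }K,
\]
for some $R'>0$ and $S_k'\to\infty$. The claim therefore applies again, with the radii $R',S_k'$ and with any $M<0$. This time $t_k\to0$. Thus $u(0)=0$ for $x_1>M$ for every $M<0$, and $u\equiv0$.
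\end{proof}

For Theorem \ref{T2} we use two ellipses, one on each side of $x_1=0$, and magnify the region where they almost touch. The next lemma shows that no free wave fits between them.

\begin{lemma}\label{L4.1}
Let $f\in L^2(\rr)$, and suppose that for all $s\in\rr$ and $d\ge0$,
\begin{equation}\label{4.2}
\|e^{is\p_x^2}f\|_{L^2(|x|>s^2+3+d)}\le Ce^{-\frac23d^{3/2}} .
\end{equation}
Then $f=0$.
\end{lemma}

\begin{proof}
Let $\nu\ge0$. We have $\nu d-\frac23d^{3/2}\le\nu^3/3$ for all $d\ge0$, and $\nu d-\frac23d^{3/2}\le-d$ for $d\ge9(1+\nu)^2$. Summing over unit intervals, we get
\[
\|e^{\nu|x|}e^{is\p_x^2}f\|_1\le C(1+|s|)\,e^{\nu s^2+\nu^3/3+6\nu}.
\]
So $\hat f$ is entire, and the right side bounds $|e^{-isz^2}\hat f(z)|$ when $z=p+iq$ and $|q|=\nu$. The choice $s=p\operatorname{sgn}q$ gives
\[
|\hat f(p+iq)|\le C(1+|p|)\,e^{-|q|p^2+|q|^3/3+6|q|}.
\]
Hence $H(z)=(z+i)^{-1}e^{-iz^3/3+6iz}\hat f(z)$ is bounded in the upper half-plane.

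The same estimate shows that $e^{z^2/2}\hat f(z)$ is bounded on the lines $q=\pm1$ and is $O(e^{p^2})$ between them. By the Phragm\'en--Lindel\"of principle it is bounded on $\rr$. Consequently $\int\log|H(p)|\,(1+p^2)^{-1}dp=-\infty$, which forces $H\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It suffices to prove \eqref{1.8} with $C=1$ when $RS$ exceeds a constant depending on $L$ and $r_0$. The remaining cases then follow by increasing $R$.

Suppose that this is false. Then there are potentials $V_k$ as in the statement, solutions $u_k$, and radii with $m_k^2=R_kS_k\to\infty$, such that
\[
\|u_k(0)\|_2=1,\qquad
\|u_k(0)\|_{L^2(|x_1|>R_k)}+\|u_k(1)\|_{L^2(|x_1|>S_k)}\le e^{-\frac\pi2m_k^2}.
\]
The dimension plays no role below and may depend on $k$. We drop the index from the parameters, take $\ell,h$ as in \eqref{4.1}, and put $t_*=R/(R+S)$, $r_*=r(t_*)$, $\tau_*=\tau(t_*)$. Then
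\[
\gamma(t)=r(t)\,m\cosh2(\tau-\tau_*).
\]

Fix $s\in\rr$ and $d\ge0$, and take $t=t_*+r_*^2h^2s$ and $y=-\ell+hd$. We have $4t(1-t)=r_*^2(1+O(h^2))$. So for large $k$, $0<t<1$ and $\tau-\tau_*=h^2s(1+O(h^2))$. Since $2mh^3\to1$ and $m-\ell\le2h$,
\[
\gamma(t)+r(t)y\le r_*h(s^2+3+d)\ \text{ for large }k,\qquad\Phi(y)\to\tfrac23d^{3/2}.
\]
Define
\[
U_k(x,s)=(r_*h)^{1/2}\,\tilde u_k(r_*hx,\ t_*+r_*^2h^2s),\qquad f_k=U_k(\cdot,0).
\]
Then $e^{-L}\le\|f_k\|_2\le e^L$. By \eqref{3.1} and Duhamel's formula,
\[
\|U_k(s)-e^{is\p_x^2}f_k\|_2\le Le^Lh^2|s|\to0 .
\]
Theorem \ref{T3.1}, applied to $u_k$ and to its reflection in $x_1$, now gives
\begin{equation}\label{4.3}
\limsup_k\|e^{is\p_x^2}f_k\|_{L^2(|x|>s^2+3+d)}\le Ce^{-\frac23d^{3/2}},
\end{equation}
with $C$ independent of $s$ and $d$.

It remains to extract a nonzero scalar limit. If $B$ is a large interval centered at $0$ and $\mathcal K=1_Be^{i\p_x^2}1_B$, then \eqref{4.3} with $s=0,1$ shows that $\liminf_k\|\mathcal Kf_k\|_2>0$. The operator $\mathcal K$ has a bounded kernel with compact support, so it is a norm limit of finite rank operators on $L^2(\rr)$. Hence there is $g\in L^2(\rr)$ such that the vectors $\int f_k\bar g\,dx\in\mathcal H$ stay away from zero along a subsequence. Let $e_k$ be the corresponding unit vectors.

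A further subsequence of the scalar functions $\langle f_k,e_k\rangle_{\mathcal H}$ converges weakly in $L^2(\rr)$ to some $f$, and $\int f\bar g\,dx\ne0$. By \eqref{4.3} and weak lower semicontinuity, $f$ satisfies \eqref{4.2}. This contradicts Lemma \ref{L4.1}.
\end{proof}

\section{proof of theorem \ref{T3}}

We first construct free waves on the line that are small to the right of $x=R$.

\begin{lemma}\label{L5.1}
Let $f=e^{-ix^2/2}h(x)$, where $\hat h\in C_0^\infty(\rr)$. There are $f_R\in\mathcal S(\rr)$, $R\ge1$, such that $f_R=0$ on $[R,\infty)$, $f_R\to f$ in $\mathcal S$ as $R\to\infty$, and
\[
\sup_{x\ge R}x^n|e^{i\p_x^2}f_R(x)|\le e^{-\frac\pi2R^2+CR},\qquad C=C(h,n).
\]
\end{lemma}

\begin{proof}
The function $h$ is entire, and $|h(\xi)|\le Ce^{C|\im\xi|}$. For $z\ne0$ with $0\le\arg z\le\pi$ define
\[
\xi=-R\log(z/R),\qquad g(z)=h(\xi)\exp\Big(-\frac{iR\xi}2-\frac{\xi^2}{R^2}\Big).
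\]
Put $f_R(x)=e^{i(2Rx-x^2)/4}g(R-x)$ for $x<R$, and $f_R(x)=0$ otherwise.

For fixed $x$ and $z=R-x$ we have $\xi=x+x^2/(2R)+O(R^{-2})$. Hence $f_R\to f$ pointwise. Moreover, for $x<R$,
\[
|x|\le|\xi|e^{|\xi|/R},\qquad\p_x\xi=e^{\xi/R},\qquad
\p_x\Big(\frac{2Rx-x^2}4-\frac{R\xi}2\Big)=-\frac x2(1+e^{\xi/R}).
\]
Since $h\in\mathcal S$, it follows that $|x^j\p_x^lf_R|\le Ce^{C|\xi|/R-\xi^2/R^2}$, with $C=C(h,j,l)$. So $f_R$ is smooth across $x=R$, and the family $\{f_R\}$ is bounded in $\mathcal S$. Bounded sets of $\mathcal S$ are relatively compact, and therefore $f_R\to f$ in $\mathcal S$.

For $y\ge0$, the formula for the free propagator gives
\[
|e^{i\p_x^2}f_R(R+y)|=(4\pi)^{-1/2}\Big|\int_0^\infty e^{iyz/2}g(z)\,dz\Big| .
\]
If $z=Re^{-s+i\vartheta}$ with $s\in\rr$ and $0\le\vartheta\le\pi$, then $|g(z)|\le e^{CR-R^2\vartheta/2-s^2}$. We may therefore rotate the path of integration to the ray $\vartheta=\pi-1/R$. On this ray $|e^{iyz/2}|\le\exp(-ye^{-s}/4)$, so the integral is bounded by
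\[
e^{-\frac\pi2R^2+CR}\int_\rr\exp\big(-s^2-s-ye^{-s}/4\big)\,ds\le C(1+y)^{-n}e^{-\frac\pi2R^2+CR}.
\]
Since $R+y\le R(1+y)$, the lemma follows.
\end{proof}

\begin{lemma}\label{L5.2}
For a dense set of $f\in\mathcal S(\rr)$ there are arbitrarily large $R$ such that
\begin{equation}\label{5.1}
\sup_{x\ge R}x^n\big(|f(x)|+|e^{i\p_x^2}f(x)|\big)<e^{-\frac\pi2R^2+\frac12\omega(R)R}.
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge1$, the set of $f$ satisfying \eqref{5.1} for some $R>j$ is open in $\mathcal S$. It is dense by Lemma \ref{L5.1}, since $\omega\to\infty$ and the functions $f$ of that lemma are dense. Apply Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In this proof $r=|x|$. Given $f\in\mathcal S(\rr)$, let $U=e^{it\p^2}f$. For $r>0$ put $W(r,t)=U(r,t)$ if $n=1$, and
\[
W(r,t)=\int_1^\infty U(rs,t)(s^2-1)^{(n-3)/2}\,ds\quad\text{if }n\ge2 .
\]
When $n\ge2$, integration by parts gives
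\[
\frac{n-1}r\p_rW=-\int_1^\infty U''(rs,t)(s^2-1)^{(n-1)/2}\,ds .
\]
Hence $W$ solves the free equation in $\rr^n\setminus\{0\}$. It decreases rapidly at infinity together with all its derivatives, and
\begin{equation}\label{5.2}
|W(r,t)|\le C_nr^{-n}\sup_{s\ge r}s^n|U(s,t)| .
\end{equation}

For $f=e^{-x^2}$ we have $U=\alpha^{1/2}e^{-\alpha x^2}$, where $\alpha=(1+4it)^{-1}$. If $n\ge2$, the substitution $r^2(s^2-1)\mapsto s$ shows that
\[
r^{n-1}W/U\to\tfrac12\Gamma\big(\tfrac{n-1}2\big)\alpha^{-(n-1)/2}\quad\text{as }r\to\infty,
\]
uniformly in $t\in[0,1]$. So in every dimension there is $r_1>0$ such that $W$ has no zeros in $[r_1,r_1+3]\times[0,1]$. This is an open condition on $f\in\mathcal S$. We may thus fix an $f$ that satisfies it and belongs to the dense set of Lemma \ref{L5.2}. By \eqref{5.1} and \eqref{5.2}, $W$ has the required decay along a sequence $R_k\to\infty$.

It remains to modify $W$ near the origin. Write $W=|W|e^{i\theta_0}$ on the rectangle above. Let $0\le\chi\le1$ be smooth and radial, with $\chi=1$ for $r\le r_1+1$ and $\chi=0$ for $r\ge r_1+2$. Put
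\[
\varrho=(1-\chi)|W|^2+m(t)\chi,
\]
where the smooth function $m(t)>0$ is chosen so that $\int_{\rr^n}\varrho\,dx$ equals a large constant. Then $\varrho>0$ for $r\le r_1+3$. In this ball define a smooth radial function $\theta$ by
\[
2r^{n-1}\varrho\,\p_r\theta=-\int_0^r\p_t\varrho(s,t)\,s^{n-1}ds,\qquad\theta=\theta_0\ \text{ at }r=r_1+3 .
\]
Thus $\p_t\varrho+2\operatorname{div}(\varrho\nabla\theta)=0$.

Since the total mass is constant, the right side above equals $\int_r^\infty\p_t\varrho\,s^{n-1}ds$. For $r\ge r_1+2$ this is $2r^{n-1}|W|^2\p_r\theta_0$, by the continuity equation for $W$. So $\theta=\theta_0$ there.

Let $u=\varrho^{1/2}e^{i\theta}$ and $V=(i\p_tu+\Delta u)/u$ for $r\le r_1+3$, and let $u=W$ and $V=0$ elsewhere. Both functions are smooth, \eqref{1.1} holds, and $V=0$ for $r\ge r_1+2$. Finally, $V$ is real, because in the ball
\[
2\varrho\im V=\p_t\varrho+2\operatorname{div}(\varrho\nabla\theta)=0.\qedhere
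\]
\end{proof}

\section{proof of theorems \ref{T4} and \ref{T5}}

For a smooth real function $\psi(\xi,t)$ with $\psi_\xi>0$ put
\[
\eta=-\frac{\psi_t}{2\psi_\xi},\qquad
\mathcal M\psi=\psi_{tt}+4\eta\psi_{\xi t}+4(\eta^2+\psi_\xi^2)\psi_{\xi\xi}.
\]

\begin{lemma}\label{L6.1}
Suppose that $\psi_\xi>0$ and $\mathcal M\psi>0$ on a compact rectangle $\Omega$. Let $\Omega'$ be a compact subset of its interior, and let $\phi(x,t)=R^2\psi(x/R,t)$. Let $g,G_0,G_1\in L^2(\rr^2:\mathcal H)$ be supported where $(x/R,t)\in\Omega'$, and suppose that $(i\p_t+\p_x^2)g=G_0+\p_xG_1$. Then for $R\ge C$,
\[
R\|e^\phi g\|_2\le C\big(\|e^\phi G_0\|_2+R\|e^\phi G_1\|_2\big),
\]
where $C$ depends only on $\psi$, $\Omega$ and $\Omega'$.
\end{lemma}

\begin{proof}
First let $g$ be smooth, with compact support in the interior of the dilated rectangle. Put $f=e^\phi g$ and $D=-i\p_x$. Then $e^\phi(i\p_t+\p_x^2)g=(\mathcal A-i\mathcal B)f$, with the symmetric operators
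\[
\mathcal A=i\p_t-D^2+\phi_x^2,\qquad\mathcal B=\phi_t+\phi_xD+D\phi_x .
\]
Their commutator is
\[
-i[\mathcal A,\mathcal B]=\phi_{tt}+2(\phi_{xt}D+D\phi_{xt})+4D\phi_{xx}D+4\phi_x^2\phi_{xx}-\phi_{xxxx}.
\]
Write $Df=R\eta f+f_1$. Then $\mathcal Bf=2R\psi_\xi f_1-i\psi_{\xi\xi}f$, and
\[
\langle-i[\mathcal A,\mathcal B]f,f\rangle=R^2\int\mathcal M\psi\,|f|^2+O\big(R\|f\|_2\|f_1\|_2+\|f_1\|_2^2+\|f\|_2^2\big).
\]
For large $R$ it follows that
\[
\|(\mathcal A-i\mathcal B)f\|_2^2\ge\|\mathcal Bf\|_2^2+\langle-i[\mathcal A,\mathcal B]f,f\rangle\ge C^{-1}R^2(\|f\|_2^2+\|f_1\|_2^2).
\]
Therefore
\begin{equation}\label{6.1}
R\|e^\phi g\|_2+\|e^\phi\p_xg\|_2\le C\|e^\phi(i\p_t+\p_x^2)g\|_2 .
\end{equation}
By mollification, \eqref{6.1} holds for all $g\in L^2$ with such support for which the right side is finite.

In the general case let $j_0=R\,1_{[0,1/R]}(x)$ and $j_1=(1-Rx)j_0$. Then
\[
g=j_0*g+R^{-1}\p_x(j_1*g).
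\]
For $l=0,1$, the measures $j_l$ and $R^{-1}\p_xj_l$ have total variation at most $2$ and are supported in $[0,1/R]$. As $|\phi_x|\le CR$, convolution with them is bounded in the weighted norm, uniformly in $R$. The lemma follows by applying \eqref{6.1} to $j_0*g$ and $j_1*g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We shall find an intermediate time at which the solution is small enough for Theorem \ref{T1} to apply. Fix $1<\theta<4\sqrt{ab}$, and put
\begin{gather*}
p=\sqrt{b/a},\qquad t_0=\frac p{1+p},\qquad K=\frac\pi{at_0},\qquad N=aK^2,\\
\beta(t)=\frac{1-t}{\sqrt a}+\frac t{\sqrt b}+\sqrt{\frac2\pi}\,r(t).
\end{gather*}

\emph{Step 1: the weight.} Let $A(t,s)=1/q(t,s)$, where
\[
q=4\big(p(1-t)^2+p^{-1}t^2\big)\cosh s-8t(1-t)\sinh s>0 .
\]
Since $2qq_{tt}-q_t^2=64$, we have
\begin{equation}\label{6.2}
A_{tt}-\frac{3A_t^2}{2A}+32A^3=0 .
\end{equation}
For every $s$,
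\[
\theta A(0,s)\le\frac\theta{4p}<a=\beta(0)^{-2},\qquad
\theta A(1,s)\le\frac{\theta p}4<b=\beta(1)^{-2}.
\]
As $s\to-\infty$, $A\to0$ uniformly on $[0,1]$. So we can fix $s_-$ with $\theta A(\cdot,s_-)<\beta^{-2}$. On the other hand, $q(t_0,s)=8t_0(1-t_0)e^{-s}$. So we can fix $s_+$ and a nondegenerate compact interval $T\subset(t_0/2,1)$ on which $\theta A(\cdot,s_+)>\max(N,\beta^{-2})$.

Take a smooth function $s(\cdot)$ on $[-1,1]$ that equals $s_-$ at $\pm1$ and $s_+$ on $[0,1/2]$. Define
\[
\psi(\xi,t)=\theta\xi^2A\big(t,s(\varepsilon\log\xi)\big)\quad\text{on }\ \Omega=[e^{-1/\varepsilon},e^{1/\varepsilon}]\times[0,1].
\]
By \eqref{6.2}, uniformly on $\Omega$,
\[
\psi_\xi=\xi\big(2\theta A+O(\varepsilon)\big),\qquad
\mathcal M\psi=\xi^2\big(32(\theta^3-\theta)A^3+O(\varepsilon)\big).
\]
Fix $\varepsilon>0$ so small that both are positive and that $e^{1/\varepsilon}\beta^{-2}>N$ on $[0,1]$. The set
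\[
\Sigma=\{(\xi,t)\in\Omega:\psi\ge\xi^2\beta^{-2}\}
\]
is compact and does not meet $\p\Omega$. It contains $[1,e^{1/(2\varepsilon)}]\times T$, where $\psi>N$. All these choices depend only on $a$ and $b$.

\emph{Step 2: a preliminary bound.} Apply \eqref{3.2} with radii $m/\sqrt a$ and $m/\sqrt b$, and with $y=\ell=m\sqrt{2/\pi}$. If both radii lie in $[R_k/\Lambda,\Lambda R_k]$ and $k$ is large, then
\[
\|u(t)\|_{L^2(x_1>m\beta(t))}\le Ce^{-m^2+4\ell^{2/3}} .
\]
Take $m=R_k\xi/\beta(t)$. If $\Lambda=\Lambda(a,b)$ is large enough, we obtain
\begin{equation}\label{6.3}
\|u(t)\|_{L^2(x_1>R_k\xi)}\le\exp\big(-R_k^2\xi^2\beta(t)^{-2}+o(R_k^2)\big)
\end{equation}
uniformly on $\Omega$. We also require that $\Lambda^{-1}\le K\le\Lambda$.

\emph{Step 3: conclusion.} Let $\chi$ be smooth, supported in the interior of $\Omega$, and equal to $1$ near $\Sigma$. With $R=R_k$ and $g=\chi(x_1/R,t)\tilde u$,
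\[
(i\p_t+\p_{x_1}^2)g=\chi\,(i\p_t+\p_{x_1}^2)\tilde u+(i\chi_t-R^{-2}\chi_{\xi\xi})\tilde u+\p_{x_1}(2R^{-1}\chi_\xi\tilde u).
\]
Apply Lemma \ref{L6.1}. The first term on the right is bounded by $\|V\|_\infty|g|$, and it is absorbed when $k$ is large.

On the support of $\nabla\chi$ we have $\psi\le\xi^2\beta^{-2}-c_1$ for some $c_1>0$. Divide the range of $\xi$ into finitely many intervals on which $\xi^2\beta(t)^{-2}$ varies by less than $c_1/2$ for each $t$, and use \eqref{6.3} at their left endpoints. This shows that the contributions of the other two terms tend to zero. Hence $\|e^\phi g\|_2\to0$.

Combining this with \eqref{6.3} for $\xi=e^{1/(2\varepsilon)}$, we get
\[
\int_Te^{2NR_k^2}\|u(t)\|^2_{L^2(x_1>R_k)}\,dt\to0 .
\]
By Fatou's lemma there are $t\in T$ and a subsequence along which
\[
\|u(0)\|_{L^2(x_1>KR_k)}+\|u(t)\|_{L^2(x_1>R_k)}=O(e^{-NR_k^2}).
\]
Since $N=\pi K/t_0>\pi K/(2t)$, Theorem \ref{T1}, rescaled to the interval $[0,t]$, gives $u\equiv0$.
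\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
The difference $u=u_1-u_2$ solves \eqref{1.1} with
\[
V=-\frac{F(u_1,\bar u_1)-F(u_2,\bar u_2)}{u_1-u_2}
\]
where $u_1\ne u_2$, and $V=0$ elsewhere. By Sobolev embedding, the sets $\{u_j(t):0\le t\le1\}$ are compact in the space of continuous functions vanishing at infinity. The mean value theorem and the hypothesis on $F$ then show that $V$ is bounded and tends to zero as $|x|\to\infty$, uniformly in $t$. So Theorems \ref{T1}, \ref{T2} and \ref{T4} apply.
\end{proof}

\end{document}
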